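# Random-bond Ising model in two dimensions: Broken supersymmetry and the density of states on the Nishimori line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruzberg, Read, and Ludwig showed that the two-dimensional random-bond Ising model has an enhanced supersymmetry osp(2n+1|2n) on the Nishimori line. They could decide whether it is spontaneously broken only for an isolated pair of superspins, which is a one-dimensional problem. We treat the full two-dimensional model. The order parameter is the zero-energy density of states of the associated network model. We prove that on the line it vanishes when the spin susceptibility is finite, and is unbounded in a ferromagnet with finite dual correlation length. The latter condition is verified for the ±K model with up to 3.6% negative bonds. In the ferromagnet the low-energy spectrum is given asymptotically by the distribution of domain-wall free energies, with an explicit amplitude. Consequently the Griffiths exponent is exactly z = 1, and the density of states, averaged over ln ε, diverges as ln(1/ε). At low temperature we obtain the logarithmic lower bound at every small energy, and show that the density of states vanishes well above the line and diverges as a power well below it.

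## I. INTRODUCTION

Few quantities are known exactly in frustrated magnets with quenched disorder. Many of them come from the gauge symmetry of the random-bond Ising model (RBIM) on the Nishimori line (NL) [1]. In two dimensions the RBIM is also a problem of free fermions in a random medium, and one may ask what the NL implies for their spectrum.

We study spins $S_i=\pm1$ on the square lattice with
$$
\beta\mathcal H=-\sum_bK_bS_b,\qquad S_b=S_iS_j\ \text{ for the bond } b=\langle ij\rangle. \tag{1.1}
$$
The couplings are independent and identically distributed, with $|K_b|\le K$. The NL is the condition $P(-k)=e^{-2k}P(k)$. The main example is the $\pm K$ model, in which a bond is negative with probability $p$. If $1-2p=\tanh L$, its NL is $K=L$, and numerically the transition on the line is at $p\simeq0.109$ [2]. Angular brackets denote the infinite-volume thermal average with plus boundary conditions, and square brackets the disorder average. The positive constants $c,C$ may depend on the bond distribution.

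We first recall what is known about the fermions. They propagate on a network with a real orthogonal evolution operator $U$ [2–4]. Gruzberg, Read, and Ludwig (GRL) [4] showed that on the NL a "zeroth" fermion enlarges the supersymmetry (SUSY) of the averaged theory from osp(2n|2n) to osp(2n+1|2n). They used this to rederive the known identities for spin correlators. The averaged theory is an antiferromagnetic superspin chain whose order parameter is the density of states (DOS). Let $\nu$ be the averaged distribution of the eigenphases $\epsilon$ of $U$. In a symmetry-breaking field $\omega$, which replaces $U$ by $e^{-\omega}U$, the order parameter is proportional to
$$
\rho(\omega)=\frac1{2\pi}\int\frac{\sinh\omega}{\cosh\omega-\cos\epsilon}\,\nu(d\epsilon). \tag{1.2}
$$
GRL evaluated it after cutting the chain into isolated pairs, which gives the one-dimensional model of Ref. [5]. There $\rho\propto\omega^{L/K-1}$, a constant on the NL. They cautioned that this limit need not represent the two-dimensional model.

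The closest later work is that of Mildenberger *et al.* [6]. They found numerically that in the ferromagnet a pseudogap gives way, near the NL, to a Griffiths singularity $\rho\propto|\epsilon|^{1/z-1}$ with nonuniversal $z$. They attributed it to rare strings of negative bonds, building on Motrunich, Damle, and Huse [7]. The same picture appears in a recent study of the zero-temperature limit [8]. The enlarged symmetry itself has been extended to "higher" Nishimori lines in inference problems [9]. To our knowledge, the singularity on the NL has not been determined in two dimensions.

A rough argument, which is not used in the proofs, suggests the answer. In a typical ferromagnetic sample, reverse the bonds along a string joining two plaquettes $f$ and $g$. The free energy rises by the domain-wall free energy $F_{fg}$. The ends of the string bind Majorana modes, split by $\epsilon\sim W_{fg}=e^{-F_{fg}}$. On the NL the new frustration pattern is less probable than the old one by exactly the factor $W_{fg}$. Each $g$ with $F_{fg}\approx\ln(1/\epsilon)$ thus contributes about $\epsilon$ to the integrated DOS, $N(\epsilon)=\nu([-\epsilon,\epsilon])$. In one dimension there are two such positions. In two dimensions they form a contour of length proportional to $\ln(1/\epsilon)$.

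We now state our results. Put $u=\ln|\cot(\epsilon/2)|$, so that $u\simeq\ln(2/|\epsilon|)$ at low energy.

(i) *Paramagnet.* Everywhere on the NL,
$$
\int e^u\,\nu(d\epsilon)\le4\sum_j\big[\,|\langle S_0S_j\rangle|\,\big]. \tag{1.3}
$$
If the sum is finite, then $\rho(\omega)\to0$. In the $\pm K$ model this is the case for $0.147\le p\le1/2$.

(ii) *Ferromagnet.* Suppose that the model is on the NL and is ordered with a finite dual correlation length:
$$
M=[\langle S_0\rangle]>0,\qquad [W_{fg}^{1/2}]\le Ce^{-|f-g|/\xi}. \tag{1.4}
$$
We verify this in the $\pm K$ model for $0<p\le0.036$. Let $\varphi:\mathbb R\to[0,1]$ be uniformly continuous and vanish for large positive arguments. Then, as $t\to\infty$,
$$
\int e^u\varphi(u/t)\,\nu(d\epsilon)=4a^2\sum_g\big[\varphi(F_{fg}/t)\big]+o(t^2), \tag{1.5}
$$
where the amplitude $a>0$ is given in Eq. (4.1). It follows that, for small $\epsilon$,
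$$
c\ln^2\frac1\epsilon\le\int_{|\epsilon'|>\epsilon}\frac{\nu(d\epsilon')}{|\epsilon'|}\le C\ln^2\frac1\epsilon, \tag{1.6}
$$
and that
$$
\lim_{\epsilon\to0}\frac{\ln N(\epsilon)}{\ln\epsilon}=1,\qquad \limsup_{\omega\to0}\frac{\rho(\omega)}{\ln(1/\omega)}>0. \tag{1.7}
$$
Thus $z=1$ exactly, and *the SUSY is spontaneously broken, with an unbounded order parameter*.

(iii) *Low temperature.* There is an absolute constant $C_0$ such that in the $\pm K$ model, for small $\omega$,
$$
\begin{aligned}
&\rho(\omega)\to0 &&\text{if }1\le K\le L-1,\\
&\rho(\omega)\ge c\ln(1/\omega) &&\text{if }K=L\ge C_0,\\
&\rho(\omega)\ge c\,\omega^{-c} &&\text{if }L\ge C_0\text{ and }K\ge L+C_0.
\end{aligned}\tag{1.8}
$$

The paper is organized as follows. Section II expresses the Green's function of the network through Ising correlators. Section III derives the identity that comes from the zeroth fermion and proves (i). Sections IV and V prove (ii) and (iii). Appendix A treats the signs in the Green's function, Appendix B the spectrum of two distant vortices, and Appendix C the Peierls estimates.

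## II. NETWORK MODEL AND GREEN'S FUNCTION

In this Section we define the network and relate it to the Ising model. No disorder average is taken.

A link is a pair $x=(i,f)$, where the site $i$ is a corner of the plaquette $f$. We write $S_x=S_i$ and $f_x=f$, and denote the corresponding basis vector by $e_x$. Links are directed counterclockwise around sites. At a bond $b=\langle ij\rangle$, label the adjacent plaquettes so that $(i,f)$ and $(j,g)$ are incoming. The amplitudes in $U$ are
$$
\begin{aligned}
\pm\operatorname{sech}2K_b&\quad\text{for }(i,f)\to(i,g)\text{ and }(j,g)\to(j,f),\\
\pm\tanh2K_b&\quad\text{for }(i,f)\to(j,f)\text{ and }(j,g)\to(i,g).
\end{aligned}\tag{2.1}
$$
These transitions are the edges of a planar graph with one face for each site, plaquette and bond. The signs are independent of the couplings and have product $-1$ around every face. This makes $U$ orthogonal and fixes it up to conjugation by a diagonal matrix of signs.

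Let $\nu_x$ be the spectral measure of $U$ in the state $e_x$. By translation and rotation symmetry, $\nu=[\nu_x]$ does not depend on $x$.

For a finite set of bonds $\gamma$, let $\mathbf K^\gamma$ be the configuration of couplings with those on $\gamma$ reversed, and put $\mu_\gamma=\prod_{b\in\gamma}e^{-2K_bS_b}$. Sets are added modulo 2, $S_A=\prod_{i\in A}S_i$, and $\partial D$ is the set of bonds leaving a finite set of sites $D$. Directly from the definitions,
$$
\langle\mu_\gamma\rangle\,\langle S_A\mu_{\gamma'}\rangle_{\mathbf K^\gamma}=\langle S_A\mu_{\gamma+\gamma'}\rangle,\qquad
\langle S_A\mu_{\gamma+\partial D}\rangle=(-1)^{|A\cap D|}\langle S_A\mu_\gamma\rangle. \tag{2.2}
$$
The gauge transformation $\mathbf K\to\mathbf K^{\partial D}$ conjugates $U$ by a diagonal matrix of signs, so $\nu_x$ is gauge invariant.

A *string* from $f$ to $g$ is a finite set $\gamma$ whose boundary on the dual lattice is $f+g$. Two such strings differ by some $\partial D$. Hence $W_{fg}=\langle\mu_\gamma\rangle=e^{-F_{fg}}$ is independent of the string; it is the disorder correlator of Kadanoff and Ceva [10]. We have $F_{ff}=0$, and $F_{fg}$ changes by at most $2K$ when $g$ moves one step.

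The fermion correlator is the Green's function of the network [10,11]. More precisely, we check in Appendix A that with suitable signs the matrix
$$
G_{yx}=\pm\langle S_yS_x\mu_\gamma\rangle\quad(y\ne x),\qquad G_{xx}=0, \tag{2.3}
$$
where $\gamma$ joins $f_x$ to $f_y$, satisfies $(U-1)G=U+1$ entry by entry.

Suppose that every column of $G$ is square summable. Then $(U-1)(Ge_x-e_x)=2e_x$ shows that $U-1$ has dense range, so $1$ is not an eigenvalue of $U$. Therefore $G$ is the skew-adjoint operator $(U+1)(U-1)^{-1}$, every $e_x$ is in its domain, and $|G|=|\cot(\epsilon/2)|=e^u$. Since $|G_{yx}|\le W_{f_xf_y}$, a sufficient condition is
$$
\Xi_f=4\sum_gW_{fg}^2<\infty. \tag{2.4}
$$
This condition is unaffected by moving $f$ or by changing finitely many couplings.

We will use the Green's function after a string has been inserted. For $x\neq y$, let $\gamma$ join $f=f_x$ to $g=f_y$, and put $\tilde G=W_{fg}\,G(\mathbf K^\gamma)$. Equations (2.2) and (2.3) give
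$$
|\tilde G_{yx}|=|\langle S_xS_y\rangle|,\qquad\|\tilde Ge_x\|^2\le\Xi_g,\qquad\|\tilde Ge_y\|^2\le\Xi_f. \tag{2.5}
$$
The right-hand sides refer to the original couplings.

## III. AVERAGING ON THE NISHIMORI LINE

In this Section we derive the identity on which the rest of the paper is based, and apply it to the paramagnet.

On the NL, $P(dk)=e^kP_0(dk)$ with $P_0$ even. We first use the Bayesian form of this condition [12] to construct the plus state. Let $\tau_i$ be independent uniform signs. Let $\mathcal G_\Lambda$ be generated by all products $K_{ij}\tau_i\tau_j$ and by the $\tau_i$ outside a box $\Lambda$. Bayes' rule gives
$$
\mathbb E(\tau_A\mid\mathcal G_\Lambda)=\tau_A\langle S_A\rangle_\Lambda, \tag{3.1}
$$
where the thermal average has plus boundary conditions on $\Lambda$.

The left side is a reverse martingale. It converges almost surely and in mean square as $\Lambda$ grows, to a limit independent of the sequence of boxes. This defines a state covariant under lattice symmetries, with $M=[\langle S_0\rangle^2]$. If $B$ lies outside $\Lambda$, then $\tau_B$ is $\mathcal G_\Lambda$-measurable, and so
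$$
\big[(\langle S_AS_B\rangle-\langle S_A\rangle\langle S_B\rangle)^2\big]\le\big[(\langle S_A\rangle_\Lambda-\langle S_A\rangle)^2\big]. \tag{3.2}
$$
Thus correlators of distant local observables factorize in probability.

Now let $\Phi$ be a bounded gauge-invariant function of the couplings. Hold fixed the bonds that do not touch $\Lambda$, and average over gauge transformations inside $\Lambda$. The result is [1]
$$
\int\Phi\,dP=2^{-|\Lambda|}\int Z_\Lambda\,\Phi\,dP_0 .
$$
The factor $Z_\Lambda$ is one more Ising partition function. It is the zeroth fermion of GRL. Since $P_0$ is even, we may substitute $\mathbf K\to\mathbf K^\gamma$, which multiplies $Z_\Lambda$ by $\langle\mu_\gamma\rangle_\Lambda$. Letting $\Lambda$ grow, we obtain
$$
[\Phi(\mathbf K)]=\big[W_{fg}\,\Phi(\mathbf K^\gamma)\big]. \tag{3.3}
$$
By monotone convergence this holds for every nonnegative gauge-invariant $\Phi$. Merz and Chalker [13] used this change of variables for moments of $W_{fg}$.

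Combining Eqs. (3.3) and (2.5), we find for $y\ne x$
$$
\big[\,|G_{yx}|\,\Phi(\mathbf K)\big]=\big[\,|\langle S_xS_y\rangle|\,\Phi(\mathbf K^\gamma)\big]. \tag{3.4}
$$
This identity transfers a pair of fermion insertions from a physical flavor to the zeroth one. Since $\Phi$ is arbitrary, it may depend on the spectrum of $U$ at nonzero energy, where the SUSY is explicitly broken. We use the enhanced symmetry only in this form, so no superspace integrals are needed.

Take $\Phi=1$. If the sum in Eq. (1.3) is finite, the columns of $G$ are almost surely absolutely summable. Then
$$
\int e^u\,d\nu_x=(e_x,|G|e_x)\le\|Ge_x\|\le\sum_y|G_{yx}|, \tag{3.5}
$$
and averaging proves Eq. (1.3). The kernel in Eq. (1.2) is at most $C/|\epsilon|$, so $\rho(\omega)\to0$ by dominated convergence.

For the $\pm K$ model we use the information-percolation bound [14]. Given the products $K_{ij}\tau_i\tau_j$, the mutual information between $\tau_0$ and any set of other signs is at most $\ln2$ times the probability that $0$ is connected to that set in bond percolation of density $(1-2p)^2$. Apply this to $j$ together with the exterior of $\Lambda$. By Pinsker's inequality and exponential decay in subcritical percolation [15], $[\langle S_0S_j\rangle^2]$ decays exponentially when $(1-2p)^2<1/2$. This includes $0.147\le p\le1/2$.

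## IV. DENSITY OF STATES IN THE FERROMAGNET

In this Section we assume Eq. (1.4) and prove Eqs. (1.5)–(1.7). The assumption gives $[\Xi_f^{1/4}]<\infty$, so $G$ exists almost surely.

### A. Reduction to vortex pairs

Let $\alpha(f,y)$ be the string that runs from $f$ to $f_y$, first horizontally and then vertically. For $f=f_x$ define
$$
\psi_f(y)=\langle S_y\,\mu_{\alpha(f,y)}\rangle,\qquad a_x=\frac{\langle S_x\rangle^2}{\|\psi_f\|},\qquad a=[a_x], \tag{4.1}
$$
with $a_x=0$ if $\psi_f=0$. The vector $\psi_f$ plays the role of the zero mode bound to a vortex at $f$. Since $\langle S_x\rangle^2\le\|\psi_f\|^2\le\Xi_f$, we have $0\le a_x\le|\langle S_x\rangle|$, and $a>0$ because $M>0$.

The difficulty is to assign each low-energy state to a string without overcounting. We do this with the gauge-invariant weights
$$
\chi_y=\frac{G_{yx}^2}{\|Ge_x\|^2},\qquad\sum_y\chi_y=1 .
$$
The denominator is nonzero because $Ue_x\ne-e_x$.

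Insert these weights into the spectral average, and apply Eq. (3.3) to the term $y$ with a string from $f$ to $g=f_y$. The factor $W_{fg}$ turns $G$ into $\tilde G$, and we get the exact formula
$$
\int e^u\varphi(u/t)\,\nu(d\epsilon)=\sum_{y\ne x}[Q_y],\qquad
Q_y=\tilde\chi_y\left(e_x,\ |\tilde G|\,\varphi\!\left(\frac{F_{fg}+\ln|\tilde G|}{t}\right)e_x\right). \tag{4.2}
$$
Here $\tilde\chi_y=\tilde G_{yx}^2/\|\tilde Ge_x\|^2$. By Eq. (2.5),
$$
\tilde\chi_y\le1,\qquad\tilde\chi_y\|\tilde Ge_x\|\le|\langle S_xS_y\rangle|,\qquad\tilde\chi_y\|\tilde Ge_x\|^2\le1. \tag{4.3}
$$

Let $\varphi$ vanish beyond $v_0>0$. Then only the spectrum with $|\tilde G|\le W_{fg}e^{v_0t}$ contributes, and
$$
0\le Q_y\le\min(1,W_{fg}e^{v_0t}),\qquad[Q_y]\le\min\big(1,\,Ce^{v_0t/2-|f-g|/\xi}\big). \tag{4.4}
$$
The same bounds hold for $\varphi(F_{fg}/t)$. On both sides of Eq. (1.5), the terms with $|f-g|>v_0\xi t$ therefore sum to $o(1)$, and those with $|f-g|<\sqrt t$ sum to $O(t)$.

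There remain $O(t^2)$ terms, and each plaquette has four links. It suffices to show that, uniformly over these terms,
$$
[Q_y]=a^2\,[\varphi(F_{fg}/t)]+o(1). \tag{4.5}
$$

First we remove $\ln|\tilde G|$ from the argument of $\varphi$. By Eq. (4.3), the spectral ranges $|\tilde G|<1/t$ and $|\tilde G|>t$ each contribute at most $1/t$. In between, the argument shifts by at most $(\ln t)/t$. Hence, uniformly in the couplings,
$$
Q_y=q_y\,\varphi(F_{fg}/t)+o(1),\qquad q_y=\tilde\chi_y\,(e_x,|\tilde G|e_x)\le|\langle S_xS_y\rangle|. \tag{4.6}
$$

Next, Appendix B shows that $\tilde G$, acting on vectors near two distant vortices, becomes an operator of rank two built from $\psi_f$ and $\psi_g$. The result is
$$
q_y-a_xa_y\to0\quad\text{in probability as }|f-g|\to\infty. \tag{4.7}
$$
Both terms are bounded, so the convergence also holds in mean.

Finally, $a_x$ is a bounded function of independent couplings. It can be approximated in mean by a function of those within a fixed distance $R$ of $x$, and likewise for $a_y$. Resampling these two groups of couplings changes $F_{fg}$ by at most $CR^2$, and so changes $\varphi(F_{fg}/t)$ by $o(1)$. After the resampling the three factors are independent. Letting $t\to\infty$ and then $R\to\infty$ proves Eq. (4.5), and with it Eq. (1.5).

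### B. The exponent and the logarithm

Choose $\varphi=1$ on $(-\infty,1]$. Equations (4.2) and (4.4) give
$$
\int_{u\le t}e^u\,\nu(d\epsilon)\le Ct^2 .
$$
This is the upper bound in Eq. (1.6). As $\nu$ has no atom at zero, summing over unit intervals of $u$ also gives
$$
N(\epsilon)\le C\epsilon\ln^2(1/\epsilon). \tag{4.8}
$$

For the lower bound fix $0<\delta\le1$, and consider any row of plaquettes within distance $t/2K$ of $f$. In the column of $f$ we have $F_{fg}\le t$. Along the row, $F_{fg}$ moves in steps of at most $2K$, and it tends to infinity because $\Xi_f<\infty$. For large $t$ there are therefore at least $c\delta t^2$ plaquettes with
$$
1+\delta/3\le F_{fg}/t\le1+2\delta/3 .
$$
Take $\varphi$ equal to 1 on this interval and supported in $[1,1+\delta]$. Equation (1.5) gives
$$
\int_{t\le u\le(1+\delta)t}e^u\,\nu(d\epsilon)\ge c\,\delta t^2 \tag{4.9}
$$
for large $t$, with $c$ independent of $\delta$. This implies the lower bound in Eq. (1.6).

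Some unit interval of $u$ contributes at least $ct$ to Eq. (4.9). Hence, for every $\delta$ and all sufficiently small $\epsilon$, the range $[\epsilon^{1+\delta},\epsilon]$ contains an $\omega$ with $N(\omega)\ge c\,\omega\ln(1/\omega)$. Since $N$ is monotone, this and Eq. (4.8) give the first statement of Eq. (1.7). The second follows from
$$
\rho(\omega)\ge cN(\omega)/\omega, \tag{4.10}
$$
which is immediate from Eq. (1.2).

Equation (1.5) has a simple reading if $F_{fg}$ obeys a law of large numbers with a direction-dependent surface tension. We have not proved this and have not used it. If $\mathcal A$ is the area of the unit ball of that tension, Eq. (1.5) says that the DOS, averaged over $\ln\epsilon$, is $2a^2\mathcal A\ln(1/|\epsilon|)$.

## V. LOW TEMPERATURES

In this Section we prove Eq. (1.8) for the $\pm K$ model. Off the NL the thermal average may be any subsequential limit of plus states, because only estimates for a fixed sample are used.

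Put $w(\gamma)=\prod_{b\in\gamma}e^{-2K_b}$. For couplings of any sign, the Peierls bounds of Appendix C read
$$
W_{fg}\le\sum_{\gamma:f\to g}w(\gamma),\qquad 1-\langle S_i\rangle\le2\sum_{\gamma\text{ around }i}w(\gamma). \tag{5.1}
$$
The sums run over self-avoiding paths and loops of the dual lattice, respectively.

Above the line, for $1\le K\le L-1$, we have $[e^{-2K_b}]\le2e^{-2}<1/3$. Thus $\sum_gW_{fg}$ is bounded by a variable of finite mean. Equation (3.5) then gives $\rho(\omega)\to0$.

For the other two cases we need a lower bound on the spectral weight. Let $\Pi$ be the spectral projection on $|G(\mathbf K^\gamma)|\ge B$. Splitting $(e_x,\tilde Ge_y)$ with $\Pi$ and using Eq. (2.5), we get
$$
|\langle S_xS_y\rangle|\le\|\Pi e_x\|\,\Xi_f^{1/2}+W_{fg}B. \tag{5.2}
$$

Fix a large absolute constant $A$, and let $K$ and $L$ be sufficiently large. Call a self-avoiding path or loop $\gamma$ *heavy* if a fraction at least $A/L$ of its bonds is negative. Since $p\le e^{-2L}$, this has probability at most $(2e^{-2A})^{|\gamma|}$. Otherwise
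$$
w(\gamma)\le e^{-2K(1-2A/L)|\gamma|}. \tag{5.3}
$$
To each heavy $\gamma$ attach the square of plaquettes of radius $|\gamma|$ centered on its first plaquette. A plaquette is *good* if it lies in no such square. For large $A$ this has probability at least $3/4$.

By Eqs. (5.1) and (5.3), a good plaquette $g$ has $\Xi_g\le16$, and $\langle S_i\rangle\ge3/4$ at its corners. If $f$ and $g$ are both good, then $\langle S_xS_y\rangle\ge1/2$. If also $W_{fg}B\le1/4$, Eqs. (2.5) and (5.2) give
$$
\|\Pi e_x\|^2\ge2^{-8},\qquad\tilde\chi_y\ge2^{-6}. \tag{5.4}
$$

On the NL, set $B=\cot(\epsilon/2)$ and $t=\ln4B$. The decomposition used in Eq. (4.2) yields
$$
N(\epsilon)=\sum_{y\ne x}\big[W_{fg}\,\tilde\chi_y\|\Pi e_x\|^2\big]
\ge c\,e^{-t}\big[\#\{g:\ f,g\text{ good},\ t\le F_{fg}<t+2K\}\big]. \tag{5.5}
$$
When $f$ is good, its connected component in $\{g:F_{fg}<t\}$ is finite. The outer boundary of this component is connected through nearest and diagonal neighbors [16], and $t\le F_{fg}<t+2K$ on it. It meets both horizontal half-axes through $f$ at distance at least $r=t/2K$.

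Appendix C shows that, with probability tending to 1 as $r\to\infty$, every such connected set contains at least $r/6$ good plaquettes. Hence $N(\epsilon)\ge c\,\epsilon\ln(1/\epsilon)$ for all small $\epsilon$. Equation (4.10) gives the second line of Eq. (1.8).

Below the line, take a straight string $\gamma$ of length $\ell$. Its ends are both good with probability at least $1/2$, and then
$$
W_{fg}\le2e^{-\theta\ell},\qquad\theta=2K(1-2A/L)-\ln3 .
$$
Reversing $\ell$ bonds reduces probabilities by at most the factor $e^{-2L\ell}$. With $\cot(\epsilon/2)=B=e^{\theta\ell}/8$, Eq. (5.4) therefore gives $N(\epsilon)\ge c\,e^{-2L\ell}$. By monotonicity $N(\epsilon)\ge c\,\epsilon^{2L/\theta}$ for all small $\epsilon$. For $L\ge C_0$ and $K\ge L+C_0$ we have $\theta>2L$, which proves the last line of Eq. (1.8).

## VI. CONCLUSION

We have determined how the enhanced SUSY of the NL is realized in two dimensions, in both phases, under the conditions stated in (i) and (ii). It is unbroken in the paramagnet and spontaneously broken in the ferromagnet. The exponent $z=1$ found by GRL for isolated pairs is exact in the ferromagnet, for every bounded Nishimori distribution satisfying Eq. (1.4). Their constant DOS is replaced by a logarithm, which measures the length of a contour of equal domain-wall free energy.

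A logarithmic DOS is also characteristic of the class D thermal metal [17]. Here it occurs in an insulator, since $[|G_{yx}|^{1/2}]$ decays exponentially by Eq. (1.4). The DOS alone therefore cannot identify a metallic phase.

Some questions remain open. We expect Eq. (1.4) to hold up to the multicritical point, but have verified it only for $p\le0.036$. The two-sided logarithmic law is proved after averaging over $\ln\epsilon$. At a fixed energy, our upper bound (4.8) exceeds the low-temperature lower bound by one logarithm. We have not addressed the multicritical point itself, or the osp(2n+2|2n) fixed point proposed by GRL.

## APPENDIX A: SIGNS IN THE GREEN'S FUNCTION

In this Appendix we verify Eq. (2.3). Fix a link $x=(k,h)$. For each plaquette $f$ choose a string $\gamma_f$ from $h$ to $f$, with $\gamma_h$ empty, and put
$$
Y(i,f)=\langle S_iS_k\,\mu_{\gamma_f}\rangle .
$$
Consider a bond $b$ labeled as in Eq. (2.1). Define $D_b$ by $\partial D_b=\gamma_f+\gamma_g+b$, and let $\kappa$ be the coupling on $b$ in $\mathbf K^{\gamma_g}$. Then
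$$
\mu_{\gamma_g+b}=\mu_{\gamma_g}(\cosh2\kappa-S_b\sinh2\kappa).
$$
Let $Y'$ denote $Y(\cdot,f)$ computed with $\gamma_g+b$ in place of $\gamma_f$. Multiplying by $S_iS_k$ or $S_jS_k$, averaging, and solving for the outgoing links gives
$$
\begin{pmatrix}Y(i,g)\\Y'(j,f)\end{pmatrix}=
\begin{pmatrix}\operatorname{sech}2\kappa&\tanh2\kappa\\-\tanh2\kappa&\operatorname{sech}2\kappa\end{pmatrix}
\begin{pmatrix}Y'(i,f)\\Y(j,g)\end{pmatrix}. \tag{A1}
$$
Thus $Y=U'Y$, where $U'$ has the amplitudes (2.1) with other signs. By Eq. (2.2) these signs are
$$
\begin{aligned}
(-1)^{|(\{i\}+\{k\})\cap D_b|}&\quad\text{across }b\text{ around the site }i,\\
(-1)^{|\gamma_f\cap\{b\}|}&\quad\text{along }b\text{ inside the plaquette }f.
\end{aligned}\tag{A2}
$$

Their product around a bond is $-1$, by Eq. (A1). Around a site $i$ the sets $D_b$ add up to $\{i\}$, so the product is $-1$ unless $i=k$. Around a plaquette $f$ it is $-1$ unless $f=h$.

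These are exactly the products for $UP_x$, where $P_x$ reverses the sign of the component $x$. Hence $U'=\eta UP_x\eta$ for a diagonal matrix of signs $\eta$, which we normalize by $\eta(x)=1$. The vector $X=\eta Y$ has $X(x)=1$ and satisfies $X=UX-2Ue_x$. Therefore
$$
(U-1)(X-e_x)=(U+1)e_x,
$$
which is Eq. (2.3) with $Ge_x=X-e_x$.

## APPENDIX B: TWO DISTANT VORTICES

In this Appendix we prove Eq. (4.7). Fix $R\le R'$, and let $|f-g|$ be large.

For links $x'$ within distance $R'$ of $f$ and $y'$ within distance $R'$ of $g$, compute $G_{x'y'}(\mathbf K^\gamma)$ using the string $\alpha(f,x')+\gamma+\alpha(g,y')$. Distances here are between plaquettes, in the maximum norm. The signs (A2) on the patch around $f$ do not depend on the source $y'$. Neither do the signs of $UP_{y'}$ there. The patch is connected, so on it $\eta$ depends on $y'$ only through an overall sign. Equation (2.2) then gives
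$$
\tilde G_{x'y'}=\eta_1(x')\,\eta_2(y')\,\big\langle S_{x'}\mu_{\alpha(f,x')}\,S_{y'}\mu_{\alpha(g,y')}\big\rangle \tag{B1}
$$
for some signs $\eta_1,\eta_2$. By Eq. (3.2), the thermal average differs from $\psi_f(x')\psi_g(y')$ by a quantity that tends to zero in probability.

If $y'$ is within distance $R$ of $g$, then for every $x'$,
$$
|\tilde G_{x'y'}|\le e^{4KR}\,W_{f\,f_{x'}}. \tag{B2}
$$
Since $\Xi_f<\infty$, the part of this column outside the patch has small norm for large $R'$, in probability and uniformly in $g$. The same statements hold with $f$ and $g$ exchanged.

Let $\phi_1$ and $\phi_2$ be the restrictions of $\eta_1\psi_f$ and $\eta_2\psi_g$ to radius $R$. We write $\approx$ for equality up to a number, or a vector in norm, that tends to zero in probability when first $|f-g|$, then $R'$, and then $R$ tend to infinity. Equations (B1) and (B2) and the antisymmetry of $\tilde G$ give
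$$
\tilde G\phi_2\approx\|\psi_g\|^2\phi_1,\qquad
\tilde G\phi_1\approx-\|\psi_f\|^2\phi_2,\qquad
\tilde Ge_x\approx-\phi_1(x)\,\phi_2. \tag{B3}
$$

Both $q_y$ and $a_xa_y$ are at most $|\langle S_x\rangle\langle S_y\rangle|$, up to an error that vanishes in probability. We may therefore restrict to the event $|\langle S_x\rangle|,|\langle S_y\rangle|\ge\delta$, and let $\delta\to0$ at the end. On this event $\|\psi_f\|,\|\psi_g\|\ge\delta$.

Put $\hat\phi_1=\phi_1/\|\psi_f\|$, $\hat\phi_2=\phi_2/\|\psi_g\|$ and $\lambda=\|\psi_f\|\|\psi_g\|$. By Eq. (B3), the vectors $\hat\phi_1\pm i\hat\phi_2$ are approximate eigenvectors of $\tilde G$ with eigenvalues $\pm i\lambda$. The spectral theorem gives
$$
\|(|\tilde G|-\lambda)v\|\le\|(\tilde G\mp i\lambda)v\|
$$
for any $v$ in the domain. Hence $|\tilde G|\hat\phi_1\approx\lambda\hat\phi_1$.

Equation (B3) also shows that $\tilde Gv\approx0$ for $v=e_x-\hat\phi_1(x)\hat\phi_1$, and $|\tilde G|v$ has the same norm as $\tilde Gv$. Consequently
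$$
(e_x,|\tilde G|e_x)\approx\lambda\,\hat\phi_1(x)^2=\langle S_x\rangle^2\frac{\|\psi_g\|}{\|\psi_f\|},\qquad
\tilde\chi_y\approx\frac{\langle S_y\rangle^2}{\|\psi_g\|^2}. \tag{B4}
$$
The product of the right-hand sides is $a_xa_y$. Neither $q_y$ nor $a_xa_y$ depends on $R$ or $R'$, so Eq. (4.7) follows.

## APPENDIX C: PEIERLS ESTIMATES

In this Appendix we prove Eq. (5.1), verify Eq. (1.4), and count good plaquettes. The first two arguments are of a standard kind [18].

In a box with plus boundary conditions, $Z$ is proportional to $\sum w(E)$ over closed sets $E$ of dual edges. The product $ZW_{fg}$ is the same sum over sets with boundary $f+g$. Each such set contains a self-avoiding path from $f$ to $g$, and removing the path leaves a closed set. All weights are positive, which proves the first bound in Eq. (5.1).

If $S_i=-1$, some self-avoiding loop $\gamma$ of bonds with $S_b=-1$ surrounds $i$. Flipping its interior shows that a given loop occurs with probability at most $w(\gamma)$. This proves the second bound.

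On the NL of the $\pm K$ model,
$$
[w(\gamma)^{1/2}]=\big(2\sqrt{p(1-p)}\big)^{|\gamma|}.
$$
The connective constant of the square lattice is less than $2.6792$ [19], and $2.6792\times2\sqrt{p(1-p)}<1$ for $p\le0.036$. Taking the square root of Eq. (5.1) term by term gives the exponential decay in Eq. (1.4).

To show $M>0$, let $I$ be the indicator that all spins in a box around the origin are equal. Conditioned on $I=1$, only loops that surround the whole box can make $S_0$ negative. Each has conditional probability at most $\min(1,w)\le w^{1/2}$. For a large box the disorder average of their sum is less than $1/2$. Hence $\langle S_0I\rangle\ne0$ with positive probability.

Suppose that $\langle S_0\rangle=0$ almost surely. Reversing finitely many bonds preserves sets of probability zero, so $\langle S_0\mu_\gamma\rangle=0$ almost surely for every set $\gamma$ of bonds in the box. But $I$ is a linear combination of these $\mu_\gamma$, which is a contradiction. Thus $M=[\langle S_0\rangle^2]>0$.

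Finally we prove the claim used in Sec. V. Consider a path of nearest or diagonal steps from a plaquette at distance $D\ge r$ on one half-axis to the opposite half-axis. Cover each of its plaquettes by itself if it is good, and by the square of a heavy path or loop otherwise. From these sets choose a shortest chain, each member touching the next, that joins the two ends. Nonconsecutive members of the chain are disjoint.

Give a good plaquette size 1 and the square of $\gamma$ size $|\gamma|$, and let $s$ be the total size of the chain. The width of each member is at most three times its size, so $s\ge D/3$. If the path has fewer than $r/6$ good plaquettes, the heavy members have total size at least $s/2$. Those in either the even or the odd positions then have total size at least $s/4$, and they involve disjoint sets of bonds.

A member of size $\ell$ has at most $C^\ell$ shapes, and at most $C(\ell+\ell')^2$ positions next to a member of size $\ell'$. So for a given starting point there are at most $C^s$ chains of size $s$, with $C$ an absolute constant. The probability that such a path exists is therefore at most
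$$
\sum_{D\ge r}\ \sum_{s\ge D/3}C^s\,(2e^{-2A})^{s/4}.
$$
For $A$ large enough, this tends to zero as $r\to\infty$.
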